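\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\mathcal T}}
\def\C{{\mathcal C}}
\DeclareMathOperator{\Mod}{Mod}

\title{Deciding the minor relation for quasipositive surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We give an algorithm that decides whether a Seifert surface is isotopic to an incompressible subsurface of a given quasipositive surface. This answers a question of Baader, Dehornoy and Liechti. As a consequence, every minor-closed property is decidable on every well-quasi-ordered class of quasipositive surfaces.
\end{abstract}

\maketitle

\section{Introduction}

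This paper is about the algorithmic side of the minor relation on Seifert surfaces. By a Seifert surface we mean a compact connected oriented surface in $S^3$ with non-empty boundary. A subsurface is incompressible if its inclusion is $\pi_1$-injective. We write $\Sigma'<\Sigma$, and call $\Sigma'$ a minor of $\Sigma$, when an isotopy of $S^3$ takes $\Sigma'$ to an incompressible subsurface of $\Sigma$. Baader, Dehornoy and Liechti~\cite{BDL} found classes of quasipositive surfaces on which this relation is a well-quasi-order, among them the fibre surfaces of algebraic links. On such a class, every minor-closed property is described by finitely many forbidden minors. In order to use this description one has to recognize minors, and they left open whether that is possible.

\begin{question}[\cite{BDL}] Is there an algorithm that decides the relation $\Sigma'<\Sigma$ between quasipositive surfaces?
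\end{question}

A surface usually has infinitely many subsurfaces of a given topological type. Infinitely many of them can be isotopic in $S^3$, as are the images of a subsurface of a fibre surface under the powers of the monodromy. Running through all subsurfaces may confirm that $\Sigma'<\Sigma$, but it never refutes it. Dehornoy, Lunel and de Mesmay~\cite{DLM} point out the difficulty of the problem, and avoid it for arborescent Hopf plumbings by comparing plane trees instead of surfaces. Kegel and Ren~\cite{KR} recently showed that quasipositivity of a surface is decidable. By Rudolph's characterization~\cite{Ru}, this decides whether $\Sigma'$ is a minor of the fibre surface of \emph{some} torus link $T(n,n)$, but not whether it is a minor of a prescribed surface. Our main result answers Question~1.

\begin{theorem} \label{main}
There is an algorithm which, given a Seifert surface $\Sigma'$ and a quasipositive Seifert surface $\Sigma$, decides whether $\Sigma'<\Sigma$.
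\end{theorem}

The surfaces may be given by band words or as subcomplexes of triangulations of $S^3$. We make no claim about the running time. The application that motivated Question~1 follows at once.

\begin{corollary} \label{closed}
Every minor-closed property is decidable on every well-quasi-ordered class of quasipositive surfaces.
\end{corollary}

For each fixed $N$, this applies to the property $g-g_4\leq N$, where $g$ and $g_4$ are the Seifert genus and the topological 4-genus of the boundary. As anticipated in~\cite{BDL}, computing $g_4$ on such a class is thereby reduced to finding the forbidden minors. Our method also detects knots without a prescribed framing.

\begin{corollary} \label{knots}
There is an algorithm that decides whether a given knot is isotopic to a curve on a given quasipositive surface.
\end{corollary}

Every knot lies on the fibre surface of some $T(n,n)$ by a theorem of Lyon~\cite{Ly}, so the least such $n$ is a computable knot invariant.

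Quasipositivity enters in only one way. Call an oriented surface $Y$ in a 3-manifold \emph{taut} if $\partial Y$ bounds no oriented surface without sphere components and of larger Euler characteristic. Call $Y$ \emph{tame} if all its connected incompressible subsurfaces are taut. Incompressible subsurfaces of quasipositive surfaces are quasipositive~\cite{Ru}, hence taut by Bennequin's inequality~\cite{Be}. Thus quasipositive surfaces are tame, and we prove Theorem~\ref{main} for all tame $\Sigma$.

Here is the plan. Moving a subsurface by a mapping class $f$ of $\Sigma$ changes its exterior by regluing two parallel copies of $\Sigma$ with $f$ and $f^{-1}$. We therefore ask which regluings along a family of surfaces produce a prescribed manifold $X$. The key step, Proposition~\ref{key}, shows that an incompressible surface in $X$ either avoids the family, or forces one of the gluing maps to be short in the curve graph. In the first case we cut $X$. In the second case there remain infinitely many possibilities for that map, but we can trade it for boundedly many unknown maps on smaller surfaces. This turns the problem into systems of equations in mapping class groups in which every unknown occurs at most twice. We solve these by induction, using the key step once more.

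The use of hierarchies goes back to Haken, see~\cite{Mat}. Proposition~\ref{key} combines two known ideas: bounding distances by counting boundary compressions, due to Hartshorn~\cite{Har} (see also Li~\cite{Li}), and the average length estimate of Jaco, Rubinstein and Sedgwick~\cite{JRS}, which also underlies the embedding algorithm of~\cite{MSTW}.

We do not know how to remove tameness. The following question contains the isotopy problem for closed surfaces in $S^3$, which Baroni solved in genus two~\cite{Bar}.

\begin{question} Is the minor relation decidable on all Seifert surfaces?
\end{question}

\section{Normal surfaces}

Manifolds are compact and triangulated, 3-manifolds are oriented, and surfaces in them are two-sided. We freely use the standard algorithms that find essential spheres, compressing discs, non-separating surfaces of maximal Euler characteristic and JSJ decompositions~\cite{Mat}. A quantity is \emph{bounded} if it has an upper bound that can be computed from the data fixed beforehand. We write $O(\kappa)$ for $\kappa$ times a bounded quantity.

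Let $W$ be an irreducible 3-manifold, possibly with compressible boundary. Let $\partial_0W$ be a union of boundary components that meets every component of $W$, and suppose that all other boundary components are tori. Fix a multicurve $c\subset\partial_0W$. A properly embedded incompressible surface $G$ is \emph{admissible} if $G\cap\partial_0W=c$ and no component of $G$ is a sphere, a boundary parallel disc or a boundary parallel annulus.

The JSJ tori $\T$ cut $W$ into Seifert fibred pieces and other, atoroidal, pieces, which we call \emph{simple}~\cite[Theorem~1.9]{Hat}. The \emph{size} of a multicurve on a torus is the sum of its intersection numbers with two fixed basis curves.

\begin{lemma} \label{linear}
Let $G$ be an admissible surface meeting $\T$ minimally, and let $\kappa=1+|\chi(G)|$.
\begin{enumerate}
\item[(a)] In a simple piece $V$, the surface $G\cap V$, with its boundary parallel tori removed, is isotopic to a normal surface of weight $O(\kappa)$.
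\item[(b)] In a Seifert piece $V$, the surface $G\cap V$ is isotopic to a vertical or a horizontal one. In the second case its degree is $O(\kappa)$, provided the base orbifold is hyperbolic.
\item[(c)] For every torus $T$ of $\T$, the multicurve $G\cap T$ has size $O(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apart from a bounded number of discs with boundary in $c$, the components of $G$ cut along $\T$ have $\chi\leq0$. So the sum of their $|\chi|$ is $O(\kappa)$. These components are incompressible, and none is an annulus parallel into a torus. This gives (b), by \cite[Proposition~1.11]{Hat} and multiplicativity of the orbifold Euler characteristic.

For (a), triangulate the non-torus components of $\partial V$ so that $c$ is transverse to the edges and meets each triangle in at most one arc. Use their 1-skeleton as a boundary pattern. Then $V$ is simple in the sense of Matveev, since an essential annulus with boundary on tori would make it Seifert fibred~\cite[Lemma~1.16]{Hat}. Also, $G\cap V$ is boundary incompressible relative to the pattern. The $p$-complexity of a surface is the number of its intersections with the pattern, minus its Euler characteristic. It is additive under normal sums.

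We use the following form of the theorem of Jaco and Oertel, see \cite[Theorem~4.1.36 and the proof of Theorem~6.3.17]{Mat}. In a simple manifold with boundary pattern, let a connected, incompressible, boundary incompressible surface of positive $p$-complexity be normal and of least weight. Then it is a sum of fundamental surfaces of positive $p$-complexity.

Consequently its weight is at most a bounded multiple of its $p$-complexity. This applies to all components of $G\cap V$ except boundary parallel tori, and their total $p$-complexity is $O(\kappa)$. By the usual exchange argument~\cite{JR}, least weight representatives of disjoint components can be chosen disjoint. This proves (a).

Statement (c) follows from (a) if $T$ borders a simple piece. If both sides of $T$ are Seifert fibred with hyperbolic base, then the two fibres are different slopes, and (b) controls the intersection number with each. Otherwise, one side is the twisted $I$-bundle over the Klein bottle, and the other has hyperbolic base. Then the curves of $G\cap T$ are fibres of one of the two fibrations of the first side. They are therefore not fibres of the second side, and (b) controls their number.
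\end{proof}

For link exteriors, the next lemma and its proof are due to Kegel and Ren~\cite[Proposition~1.3]{KR}. Note that Seifert pieces inside $S^3$ have planar base, since $S^3$ contains neither Klein bottles nor non-separating tori.

\begin{lemma} \label{finite}
Suppose that $\partial_0W=\partial W$, that $c\neq\emptyset$, and that all Seifert pieces of $W$ have planar base. One can compute a finite list that contains every connected admissible surface of a given Euler characteristic, up to homeomorphisms of $W$ fixing $\partial W$ pointwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{linear}(c), there is a bounded number of possibilities for $G\cap\T$ up to isotopy. We claim that each piece $V$ has a homeomorphism, isotopic to the identity on $\partial V$, which takes $G\cap V$ to a surface of bounded weight.

For simple pieces this is Lemma~\ref{linear}(a). If $G\cap V$ is vertical, it lies over a bounded number of arcs. There are finitely many such arc systems up to homeomorphisms of the base that fix the boundary and the cone points, and these homeomorphisms lift to $V$. If $G\cap V$ is horizontal, orient it by means of the Seifert fibres. It is a union of fibres of a fibration over the circle, so its homology class determines it up to isotopy. That class is determined by the boundary, because $H_1(\partial V;\Q)\to H_1(V;\Q)$ is onto. The claim follows.

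Extend these homeomorphisms over collars of $\T$ and $\partial W$, so as to fix $\partial W$. In the collar of a torus, the image of $G$ consists of spanning annuli between two multicurves of bounded weight. A twist along the torus gives them bounded weight. On the other boundary components the isotopy preserves the pattern, so no twisting arises. It now suffices to list all surfaces of bounded weight.
\end{proof}

\section{Regluing along surfaces}

Let $Y$ be a connected oriented surface of genus $g$ with $b\geq1$ boundary circles, other than a disc. Write $\Mod(Y)$ for its mapping class group relative to the boundary, and $\xi(Y)=3g+b$ for its \emph{complexity}. A connected incompressible subsurface has smaller complexity, unless it is $Y$ minus a collar. The annulus has $\xi=2$ and the pair of pants has $\xi=3$. We call $Y$ \emph{large} if $\xi(Y)\geq4$.

For large $Y$, let $d$ be the distance in the graph $\C(Y)$ whose vertices are the essential arcs and the essential non-peripheral curves, joined when disjoint. It is quasi-isometric to the curve graph, with universal constants, and $d$ is bounded in terms of the intersection number $i$. The \emph{depth} of $f\in\Mod(Y)$ is $d(o,fo)$, for a fixed vertex $o$. In the annulus, the depth of the $n$-th power of the Dehn twist is $|n|$.

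Let $X$ be an irreducible 3-manifold whose components have non-empty boundary and embed in $S^3$. A \emph{regluing problem} with target $X$ consists of a 3-manifold $P$ without closed components and with $\partial P=\partial X$, together with disjoint surfaces $Y_1,\ldots,Y_k$ as above in the interior of $P$. Removing product neighbourhoods $Y_i\times[-1,1]$ leaves the \emph{exterior} $E$, whose boundary contains the \emph{faces} $Y_i^\pm$. For $f=(f_1,\ldots,f_k)$ with $f_i\in\Mod(Y_i)$, let $P(f)$ be obtained from $E$ by gluing $Y_i^+$ to $Y_i^-$ with $f_i$ and collapsing $\partial Y_i\times[-1,1]$ to $\partial Y_i$. We say that $f$ is
\begin{itemize}
\item a \emph{tame solution} if there is a homeomorphism $P(f)\to X$, equal to the identity on the boundary, that takes each $Y_i$ to a tame surface;
\item a \emph{weak solution} if $P(f)$ is homeomorphic, relative to the boundary, to a connected sum of $X$ with closed manifolds.
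\end{itemize}

A \emph{parallelism} from $Y_j$ to $Y_i$ is an embedded product $Y_j\times I\subset E$ whose ends are a face of $Y_j$, up to a collar, and an incompressible subsurface of a different face, belonging to $Y_i$. It defines an embedding $\iota\colon Y_j\to Y_i$. For $z\in\Mod(Y_j)$, the map $z\times\mathrm{id}$ extends by the identity to $E$. It induces a homeomorphism $P(f)\to P(f')$ that fixes the boundary and preserves all the surfaces. If $i\neq j$, we choose $z=f_j^{\pm1}$ and obtain
\begin{equation} \label{merge}
f_j'=1,\qquad f_i'=f_i\,\iota_*(f_j)^{\pm1}\quad\text{or}\quad f_i'=\iota_*(f_j)^{\pm1}f_i,
\end{equation}
the formula depending only on the parallelism. If $i=j$, and $\iota$ goes from $Y_i^+$ to $Y_i^-$, we obtain for every $z$
\begin{equation} \label{conj}
f_i'=\iota_*(z)\,f_i\,z^{-1}.
\end{equation}

\begin{proposition} \label{key}
Suppose that $E$ is irreducible and that no $Y_i$ is a pair of pants. Let $S\subset X$ be a connected, properly embedded, incompressible surface with non-empty boundary, which is not boundary parallel. Then one can either find a parallelism between two different surfaces, or compute a number $K$ and finitely many parallelisms from surfaces to themselves, such that every tame solution $f$ satisfies one of the following:
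\begin{enumerate}
\item[(i)] $S$ can be isotoped off all the $Y_i$, relative to its boundary;
\item[(ii)] some $f_i$ has depth at most $K$;
\item[(iii)] for one of these parallelisms and some $z$, the element $f_i'$ in~\eqref{conj} has depth at most $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: reference curves.} This step does not depend on $f$. Let $R$ be the union of the faces of the large surfaces. We may assume that $R$ is incompressible in $E$, as otherwise there is no tame solution. The double $D$ of $E$ along $R$ is then irreducible. Its boundary consists of tori and of two copies of $\partial X$, which we take as $\partial_0D$. Put $R$ in minimal position with respect to the JSJ tori $\T$ of $D$.

Consider a face $Y_i^\pm$ in $R$. If it meets $\T$ in a curve that is non-peripheral in the face, call this curve $\beta_i^\pm$. If not, the face lies in one piece $V$, up to a collar. When $V$ is simple, let $\beta_i^\pm$ be any essential non-peripheral curve of the face. When $V$ is Seifert fibred, $R\cap V$ is horizontal, since $\chi(Y_i)<0$. It cuts $V$ into $I$-bundles, one of which lies in $E$ and is adjacent to our face. If that bundle is twisted, its vertical annuli show that $Y_i$ is never taut, and there is no tame solution. Otherwise it is a parallelism. We are done unless it joins the two faces of $Y_i$. In that case we record it and call $Y_i$ \emph{fibred}.

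An annulus $Y_j$ gives rise to a torus $T_j\subset\partial E$, containing a copy $\lambda_j$ of its core. If $f_j$ is the $n_j$-th power of the twist, then the meridian of $T_j$ in $P(f)$ is $\mu_j\pm n_j\lambda_j$, for a fixed curve $\mu_j$ dual to $\lambda_j$. Call $T_j$ \emph{exceptional} if its piece $V$ has a Seifert fibration with fibre $\lambda_j$. If such a piece meets $R$, then $R\cap V$ misses $T_j$ and is therefore vertical. A vertical annulus from $T_j$ to $R$ then thickens to a parallelism, and we are done. The same applies if $V\subset E$ contains two exceptional tori. So we may assume that an exceptional torus is the only one in its piece, and that this piece lies in $E$. We may also assume that the piece has planar base, or else there is no tame solution.

\smallskip
\emph{Step 2: boundary compressions.} Fix a tame solution and identify $P(f)$ with $X$. Let $L$ be the link formed by the boundaries of the large surfaces and the cores of the annuli. Its exterior $M$ is the union of $E$ and the products $Y_i\times[-1,1]$ with $Y_i$ large, and is irreducible. Isotope $S$, relative to its boundary, to minimize $N=|S\cap L|$. Put $F=S\cap M$ and $\kappa=N+1$, so that $|\chi(F)|=O(\kappa)$.

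The surface $F$ is incompressible. Indeed, the boundary of a compressing disc would bound a disc in $S$ that meets $L$, and exchanging the two discs would reduce $N$. We may therefore arrange that $F$ meets each large $Y_i$ in arcs and essential closed curves, and is vertical in $Y_i\times[-1,1]$. Then $F_0=F\cap E$ is incompressible. Let $G\subset D$ be its double. At this point $\chi(G)=2\chi(F)$.

Suppose that $F_0$ has a boundary compression towards $R$, along an arc that is not parallel in $F_0$ to a part of $F_0\cap R$. Enlarge the adjacent product by a neighbourhood of the compressing disc. This moves a face by an isotopy, and we keep the notation $E,R,F_0,G$. If the component concerned is an annulus with both boundary curves in $R$, then it is parallel into $R$, and we absorb all of it into the product. Call this move a \emph{deletion}, and any other boundary compression a \emph{saddle}.

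Both moves keep $F_0$ incompressible and the closed curves of $F_0\cap R$ essential. The arcs are essential at every stage, since an outermost inessential arc would guide an isotopy of $S$ reducing $N$ by two. A saddle raises $\chi(G)$ by two, and a deletion removes a torus from $G$. A boundary curve of $F_0$ that contains arcs alternates between positive and negative faces, so it contains at least two arcs. Hence no component of $G$ has positive Euler characteristic, unless $S$ is a disc inside $E$, in which case (i) holds. The process therefore stops, after at most $|\chi(F)|$ saddles.

From now on, $F_0$ denotes the final surface. It is incompressible, and boundary incompressible towards $R$, so $G$ is incompressible. Since the arcs are essential and $N$ is minimal, $G$ has no boundary parallel annuli. Thus $G$ is admissible, with $c$ equal to two copies of $\partial S$, and $|\chi(G)|=O(\kappa)$.

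\smallskip
\emph{Step 3: linear estimates.} For a loop $\gamma$ in $E$, let $\ell(\gamma)$ be the least number of intersections with $F_0$ in its free homotopy class. Folding $D$ onto $E$ shows that one may equally use $G$ and homotopies in $D$. For a simple closed curve $\gamma\subset R$ we have
$$\ell(\gamma)=i(\gamma,F_0\cap R).$$
To see this, pass to the universal cover of $E$. A lift of a component of $F_0$ meets a lift of a face in a connected set. Otherwise, an arc joining two components of the intersection would double to a loop that is non-trivial in $G$ and trivial in $D$. So if $\gamma$ is in minimal position in $R$, a lift of $\gamma$ crosses each lift of $F_0$ at most once. It then follows a geodesic in the tree dual to $F_0$, which proves the equality.

Lemma~\ref{linear}(a) and (c) now give
\begin{equation} \label{beta}
i(\beta_i^\pm,F_0\cap R)=O(\kappa)
\end{equation}
for every large surface that is not fibred.

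For fibred $Y_i$ we choose curves that satisfy~\eqref{beta} but depend on $F_0$. If $F_0\cap Y_i^+$ contains an arc, take a regular neighbourhood of this arc and the boundary circles it meets. As $Y_i$ is large, this neighbourhood has a non-peripheral boundary curve $\beta_i^+$, which meets $F_0$ at most $N$ times. If there is no arc, choose $\beta_i^+$ disjoint from $F_0$. Put $\beta_i^-=\iota(\beta_i^+)$. The two curves are homotopic in $E$, so $\ell(\beta_i^-)=\ell(\beta_i^+)\leq N$.

Next, let $N_j$ be the number of points of $S$ on the core of an annulus $Y_j$. We claim that $G\cap T_j$ has size $O(\kappa)$, so that
\begin{equation} \label{twist}
N_j|n_j|=O(\kappa).
\end{equation}
If $T_j$ lies in a simple piece, use Lemma~\ref{linear}(a). Otherwise its piece $V$ is Seifert fibred, and has a second boundary component because each component of $D$ meets $\partial_0D$. If $T_j$ is not exceptional, then $V\neq T^2\times I$, so the base is hyperbolic. Then $G\cap T_j$ meets the fibre $O(\kappa)$ times and the different slope $\lambda_j$ exactly $N_j$ times, which proves the claim.

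If $T_j$ is exceptional and $N_j>0$, then $G\cap V$ is horizontal. Oriented by means of the fibres, its boundary is null-homologous in $V$, and the curves on each torus are coherently oriented. The other tori of $\partial V$ belong to $\T$, belong to $\partial X$, or are non-exceptional, so the curves on them have size $O(\kappa)$. Since the base is planar, $H_1(T_j;\Q)\to H_1(V;\Q)$ is injective, and the claim follows.

\smallskip
\emph{Step 4: averaging.} Suppose first that $N>0$. For a point $p$ of $S\cap L$ on the boundary of a large $Y_i$, let $\alpha_p^\pm$ be the arc of $F_0\cap Y_i^\pm$ ending at $p$. Before the moves of Step~2, we had $f_i\alpha_p^+=\alpha_p^-$. A saddle changes at most two arcs, hence at most four of the $\alpha_p^\pm$, and the new arcs are disjoint from the old ones up to isotopy. Thus
$$\sum_p d(f_i\alpha_p^+,\alpha_p^-)\leq4|\chi(F)|.$$
Assign to such a point $p$ the cost
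$$d(f_i\alpha_p^+,\alpha_p^-)+i(\alpha_p^+,\beta_i^+)+i(\alpha_p^-,\beta_i^-),$$
and to a point on the core of an annulus $Y_j$ the cost $|n_j|$. By~\eqref{beta} and~\eqref{twist}, the total cost of the $N$ points is $O(\kappa)$. As $\kappa\leq2N$, some point has bounded cost. Either some $|n_j|$ is bounded, which is (ii), or
\begin{equation} \label{close}
d(f_i\beta_i^+,\beta_i^-)\ \text{ is bounded for some large } Y_i.
\end{equation}

Suppose now that $N=0$. Then $\kappa=1$ and $S$ avoids the annuli. The successive positions of the faces in Step~2 are parallel copies of the large surfaces, contained in disjoint products. If each large $Y_i$ has a copy that meets $S$ only in peripheral curves, then removing collars from these copies gives (i). Otherwise, for some $i$, every copy contains a non-peripheral curve of $S$. Start with such a curve in each of the two final faces and undo the moves. Undoing a deletion keeps the curve. After undoing a saddle we can pass to a disjoint non-peripheral curve. This gives a path of length at most $|\chi(F)|+1$ in $\C(Y_i)$. Together with~\eqref{beta}, it yields~\eqref{close} again.

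If $Y_i$ is not fibred, the curves $\beta_i^\pm$ were fixed in Step~1, so~\eqref{close} gives (ii). If it is fibred, choose $z$ so that $\gamma=z\beta_i^+$ belongs to a fixed finite set of representatives of the $\Mod(Y_i)$-orbits of curves. The element $f_i'$ of~\eqref{conj} satisfies $d(f_i'\gamma,\iota\gamma)=d(f_i\beta_i^+,\beta_i^-)$, which gives (iii).
\end{proof}

\section{From regluing to equations}

Balls in the curve graph are infinite, so a bound on the depth does not leave finitely many mapping classes. It does allow us to pass to smaller surfaces.

\begin{lemma} \label{expand}
Given $Y$ and $K$, one can list finitely many expressions $x_1\cdots x_r\,g$, where $g\in\Mod(Y)$ is a constant and each $x_l$ ranges over the mapping class group of a connected incompressible subsurface of smaller complexity, such that every element of depth at most $K$ is a value of one of them. For a pair of pants, one such expression covers all of $\Mod(Y)$.
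\end{lemma}

\begin{proof}
For the annulus take $r=0$, and for the pair of pants take the three boundary annuli. For large $Y$, the action on the curve graph has finitely many orbits of vertices and edges, with computable representatives. Following a path of bounded length, we write an element of bounded depth as a bounded product of elements of a fixed finite set and of stabilizers of the representative curves. The stabilizer of a curve contains, with index at most two, the product of the mapping class groups of its complementary components. Finally, move all constants to the right, replacing the subsurfaces by their images.
\end{proof}

A \emph{quadratic system} has finitely many unknowns, each unknown $x$ ranging over a group $\Mod(Y_x)$, and finitely many equations $w=1$, each in a group $\Mod(Z)$. Here $w$ is a product of constants and of \emph{letters} $\iota_*(x)^{\pm1}$, where $\iota\colon Y_x\to Z$ is an incompressible embedding that may reverse the orientation. Every unknown occurs in at most two letters of the whole system. The complexity of an equation is $\xi(Z)$.

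\begin{proposition} \label{reduce}
Given a regluing problem, one can compute finitely many quadratic systems, whose unknowns include $f_1,\ldots,f_k$, with the following properties. Each $f_i$ occurs at most once in each system. Every solution of a system restricts to a weak solution, and every tame solution extends to a solution of some system. If $X$ is a handlebody, all equations have complexity at most $\max_i\xi(Y_i)$.
\end{proposition}

\begin{proof}
We first fix a hierarchy for $X$. If the boundary is compressible, cut along a compressing disc $S$. Otherwise, in a component that is not a ball, cut along a connected non-separating surface $S$ of maximal Euler characteristic. Such a surface is incompressible and boundary incompressible, and it has boundary because closed surfaces in $S^3$ separate. By Haken's theorem on hierarchies~\cite[Chapter~IV]{Ja}, repeating this leads to a union of balls.

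Parallel copies of these surfaces are tame. Suppose that an incompressible subsurface of $S$, other than a disc, is not taut, and replace it by a surface of larger Euler characteristic. The replacement has no disc components, as $S$ is $\pi_1$-injective. We obtain a singular surface without spheres or discs and with larger Euler characteristic than $S$. It represents $[S]$, since closed 2-cycles vanish in $H_2(X,\partial X)$ for $X\subset S^3$. The singular Thurston norm equals the embedded one~\cite[Corollary~6.18]{Ga}, so the norm of $[S]$ is less than $|\chi(S)|$. A homologically non-trivial component of a norm minimizing surface contradicts the choice of $S$.

We now run a branching procedure. A state consists of a regluing problem and the equations recorded so far. Each current surface counts as one occurrence of its unknown. Discard a state if the components of $P$ and of $X$ do not induce the same partition of the boundary. If $X$ is a union of balls, then every $f$ is a weak solution, and we output the recorded equations. Otherwise, apply the first applicable rule.

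\smallskip
(1) If some $Y_i$ is a pair of pants, \emph{expand} it. This means the following. For each expression of Lemma~\ref{expand}, open a branch and record $f_i=x_1\cdots x_r\,g$. Reglue $P$ along $Y_i$ by $g$, and replace $Y_i$ by the subsurfaces belonging to $x_1,\ldots,x_r$, placed in successive parallel copies of $Y_i$. The manifold $P(f)$ is unchanged, and tameness passes to the new surfaces.

(2) If $E$ is reducible, find an essential sphere. For a tame solution it bounds a ball in $P(f)$, and this ball contains some of the surfaces. So we discard the state unless the sphere cuts off a part of $P$ that contains surfaces and misses $\partial P$. Replace that part by a ball and forget its surfaces. Tame solutions remain tame solutions. For arbitrary $f$, the manifold $P(f)$ loses only a closed summand.

(3) Apply Proposition~\ref{key} to the next surface $S$ of the hierarchy. If it returns a parallelism from $Y_j$ to a different surface $Y_i$, remove $Y_j$, give $Y_i$ a new unknown $f_i'$, and record the formula for $f_i'$ in~\eqref{merge}.

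(4) Otherwise, open branches for all alternatives of Proposition~\ref{key}. For (ii), expand $Y_i$ using the bound $K$. For (iii), record~\eqref{conj} with new unknowns $f_i'$ and $z$, and then expand with $f_i'$ in place of $f_i$.

For (i), the surface $S$ becomes an admissible surface in $E$ with known boundary. We may assume that the Seifert pieces of $E$ have planar base. Homeomorphisms of $E$ that fix $\partial E$ extend to $P(f)$, so we may also assume that $S$ is a member $S'$ of the list of Lemma~\ref{finite}. Open a branch for each $S'$ that is homeomorphic to $S$ relative to the boundary, respecting co-orientations, and fix such a homeomorphism. Cut $P$ along $S'$ and $X$ along $S$, and identify the new boundaries accordingly. A homeomorphism $P(f)\to X$ taking $S'$ to $S$ differs on $S'$ from the chosen one by an element of $\Mod(S)$. To allow for it, add two surfaces parallel to the two copies of $S'$ in the new boundary, with unknowns $g_1,g_2$, and record $g_1g_2=1$. If $S$ is a disc, nothing needs to be added. The new surfaces are tame by the above, and the old ones stay tame in the smaller manifold. Conversely, gluing back turns a weak solution with $g_1g_2=1$ into a weak solution of the previous problem.

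\smallskip
In every step, each tame solution survives in some branch, weak solutions satisfying the new equations give weak solutions of the previous state, and no unknown acquires more than two occurrences. Each step either shortens the hierarchy, or keeps it and decreases the multiset of the numbers $\xi(Y_i)$ in the multiset order. The branching is finite, so the procedure stops by K\"onig's lemma. If $X$ is a handlebody, the hierarchy consists of discs, and all equations live on subsurfaces of the original $Y_i$.
\end{proof}

\section{Quadratic systems}

Quadratic equations in hyperbolic groups are solved by shortening solutions along thin parts of a surface, see Ol'shanskii~\cite{Ol} and~\cite{KMTV}. We apply this idea to the curve graph in order to bound the depth of the largest unknowns. Proposition~\ref{reduce} then takes care of the smaller ones.

Let $Z$ be large, with one marked point on each of its $b$ boundary circles. Let $\Gamma$ be the group of isotopy classes of all homeomorphisms, of either orientation, that preserve the set of marked points. It contains $\Mod(Z)$ as a normal subgroup with finite quotient $Q$. The boundary twists generate a normal subgroup $A\cong\Z^b$, which is central in $\Mod(Z)$. The quotient $\Gamma/A$ is the extended mapping class group of the interior of $Z$.

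Let $|\cdot|$ be the word length on $\Gamma$ with respect to all elements that move $o$ by at most a fixed, sufficiently large, distance. The Cayley graph is equivariantly quasi-isometric to $\C(Z)$. It is therefore $\delta$-hyperbolic~\cite{MM}, with computable $\delta$~\cite{HPW}. We also need Bowditch's acylindricity theorem~\cite{Bo}, in Webb's effective form~\cite{We}: for every $\eta$ one can compute $r$ and $\nu$ such that the elements moving two given points at distance at least $r$ by at most $\eta$ lie in at most $\nu$ cosets of $A$. For $\xi(Z)=4$ the curve graph is the Farey graph, where both facts are elementary.

The following lemma is an effective relative of Maher's conjugacy bounds~\cite{Mah}.

\begin{lemma} \label{central}
For every $\varepsilon$ one can compute $r$ with the following property. If $u,x\in\Gamma$ satisfy $|u|\leq\varepsilon$, $|x^{-1}ux|\leq\varepsilon$ and $|x|\geq r$, then $|zx|<|x|$ for some $z\in\Mod(Z)$ commuting with $u$.
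\end{lemma}

\begin{proof}
Let $p(t)$ be a geodesic from $1$ to $x$. It suffices to find $z\in\Mod(Z)$ commuting with $u$, and $t<t'$, such that $p(t)$ and $zp(t')$ are at distance less than $t'-t$.

An isometry that moves both ends of $p$ by a bounded amount moves all its points by a bounded amount. Outside bounded neighbourhoods of the ends, it acts as a shift $t\mapsto t+\tau$, up to an error $\delta'$ depending only on $\delta$. Let $\nu$ be the acylindricity constant for $\eta=2\delta'$, and consider the powers $v^0,\ldots,v^\nu$ of $v=u^{|Q|}\in\Mod(Z)$. If one of them has $|\tau|>\delta'$, then it or its inverse is the required $z$. Otherwise two of them lie in the same coset of $A$, so $u$ has bounded order $n$ in $\Gamma/A$.

In that case we claim that $p$ lies within bounded distance of a bounded number of orbits of the centralizer of $u$ in $\Mod(Z)$. The pigeonhole principle, applied to widely spaced points of $p$, then provides $z$.

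Realize $u$ by an isometry of a complete hyperbolic metric of finite area on the interior of $Z$~\cite{Ke}. Let $\alpha$ be an oriented geodesic arc close to $p(t)o$ in $\C(Z)$. The arcs $u^l\alpha$ are at bounded distance from one another. Grow them equivariantly from their initial ends, until two distinct ones meet or all are complete. This yields an invariant graph with a bounded number of edges. It contains an arc $\alpha'$ that is either $\alpha$, or an embedded union of initial segments of $\alpha$ and of some $u^l\alpha$. The latter is a unicorn arc, and by~\cite{HPW} it lies uniformly close to a geodesic of $\C(Z)$ from $\alpha$ to $u^l\alpha$. So $d(\alpha,\alpha')$ is bounded.

By triangulating the quotient orbifold, extend the graph to an invariant triangulation of bounded size, with vertices at the punctures. If two such triangulations are isomorphic, together with the action of $u$ and the arc, then the arcs differ by a homeomorphism commuting with $u$. Hence the arcs $\alpha'$ fall into a bounded number of orbits of the centralizer of $u$ in $\Gamma/A$.

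It remains to see that the centralizer in $\Mod(Z)$ has image of bounded index in this group. On the elements $z\in\Mod(Z)$ that commute with $u$ modulo $A$, the map $h(z)=zuz^{-1}u^{-1}$ is a homomorphism to $A$. In additive notation, $h(A)=(1-u)A$. Since $z$ commutes with $u^n\in A$, we have $(1+u+\cdots+u^{n-1})h(z)=0$, and therefore $n\,h(z)\in h(A)$. So $A\cdot\ker h$ has index at most $n^b$, and the index in question is at most $n^b|Q|$.
\end{proof}

\begin{lemma} \label{short}
Let $w=a_1y_1\cdots a_{2n}y_{2n}$, where the $y_j$ are unknowns or their inverses, each unknown occurring exactly twice. Given $K$, one can compute $K'$ with the following property. For all $a_j\in\Gamma$ with $|a_j|\leq K$, if $w=1$ has a solution in $\Mod(Z)$, then it has one there in which all unknowns have length at most $K'$.
\end{lemma}

\begin{proof}
Write $w$ around a polygon and glue the two sides of each unknown. This gives a surface $B$, possibly non-orientable, whose boundary consists of the sides $a_j$. The corners form a set $V\subset\partial B$.

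A \emph{spine} is a graph $\theta\supset\partial B$ whose complement is an open disc, whose vertices on $\partial B$ are the points of $V$, and whose other vertices have valence at least three. It has a bounded number of edges. A \emph{labelling} assigns elements of $\Gamma$ to the oriented edges, with the $a_j$ on $\partial B$ and with trivial product around the disc. It defines a homomorphism $\rho\colon\pi_1(B,V)\to\Gamma$. We require that $\rho$ sends the glued sides into $\Mod(Z)$, so that it provides a solution. Equivalently, the reduction $\bar\rho\colon\pi_1(B,V)\to Q$ is prescribed.

Choose a labelled spine of least total length. We claim that this length is bounded. Spell each label by a geodesic word. The boundary of the disc becomes a geodesic polygon in the Cayley graph. Triangulate it by diagonals, and compose the tripod identifications of the resulting thin triangles. This divides the polygon into a bounded number of segments, matched in pairs by isometries that reverse the direction of the polygon. Matched points are within a bounded distance $\varepsilon$ of each other; we round them to vertices and enlarge $\varepsilon$ accordingly. If some label is very long, then so is some matched pair $s,s'$, and neither segment lies on $\partial B$.

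Suppose that $s$ has a subsegment $s_0$ of length $3\varepsilon$ whose image in $\theta$ is disjoint from that of its partner. Join the ends of $s_0$ to their partners by two new edges across the disc, of length at most $\varepsilon$ each. They cut off a rectangle. Deleting $s_0$ merges the rectangle with a different face and leaves two discs. Delete an edge between these, then remove interior vertices of valence one and two. We obtain a shorter labelled spine with the same $\rho$, a contradiction.

Hence $s$ and $s'$ lie on the two sides of one edge, and the matching preserves the direction of this edge and shifts it by at most $3\varepsilon$. Let $x$ be the label of their common part. The polygon reads $xvx^{-1}u^{-1}$ with $|u|,|v|\leq4\varepsilon$. By Lemma~\ref{central}, we can replace $x$ by a shorter label $zx$ without changing the product or $\bar\rho$. This contradiction proves the claim.

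The stabilizer of $\bar\rho$ has finite index in the mapping class group of $B$ relative to the boundary. That group has explicit generators and finitely many orbits of spines. So, for each of the finitely many possible $\bar\rho$, one can list representatives of the spines modulo the stabilizer. Transport the minimal labelling to one of these representatives. The glued sides are homotopic to edge paths of bounded length in it, which gives a solution of bounded length.
\end{proof}

\begin{proposition} \label{solve}
One can decide whether a quadratic system has a solution.
\end{proposition}

\begin{proof}
We use induction on the largest complexity $m$ of an equation. For $m\leq3$ the groups are $\Z$ and $\Z^3$, and the system is linear. Let $m\geq4$. Call an unknown \emph{full} if its surface has complexity $m$. The embeddings in its letters may be taken to be homeomorphisms.

If a full unknown occurs exactly once in some equation, solve for it, substitute the result into its other occurrence, if any, and delete the equation. The system remains quadratic. Repeating this, we arrange that each full unknown occurs twice in a single equation.

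Regard such an equation as an equation in $\Gamma$. A full letter has the form $hx^{\pm1}h^{-1}$ with a constant $h\in\Gamma$. Any other letter fixes a known vertex of $\C(Z)$, so its length is bounded whatever the value of its unknown. By Lemma~\ref{short}, a solution of the system can be modified so that all full unknowns have bounded depth, without changing the other unknowns. Substitute the expressions of Lemma~\ref{expand} into both occurrences of each full unknown. We are left with finitely many quadratic systems without full unknowns.

Now consider an equation $w=1$ of complexity $m$ in $\Mod(Z)$. Assign successive levels of $Z\times I$ to the factors of $w$. Reglue by the constants at their levels, and place the subsurface of each letter in its level. This is a regluing problem whose target is the handlebody $X=Z\times I$. For all values of the letters, $P(f)$ is a product $Z\times I$ in which the identification of one end is changed by $w$. So $f$ is a weak solution exactly when $w$ is homotopic to the identity relative to $\partial Z$, that is, when $w=1$. Such a solution is tame, as one sees by embedding $Z$ in $S^3$ as a quasipositive surface.

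By Proposition~\ref{reduce}, the equation is therefore equivalent to a finite disjunction of quadratic systems of complexity less than $m$, each using every letter of $w$ at most once. Replacing all equations of complexity $m$ in this way completes the induction.
\end{proof}

\section{Quasipositive surfaces}

It remains to express the minor relation as a regluing problem. The two unknowns will be tied by an equation which guarantees that the reglued manifold lies in $S^3$. This is why weak solutions suffice.

\begin{proof}[Proof of Theorem~\ref{main}]
We treat oriented isotopy; for the unoriented version, try both orientations of $\Sigma'$. We may assume that neither surface is a disc. The exterior $X$ of $\Sigma'$ is irreducible, because $\Sigma'$ is connected.

Consider orientation preserving incompressible embeddings of the abstract surface $\Sigma'$ into the interior of $\Sigma$. Up to isotopy and the action of $\Mod(\Sigma)$, such an embedding is determined by the genera of the complementary components and the distribution of the boundary circles among them. So we can list finitely many representatives $e$. For each of them, we must decide whether $f\circ e$ is isotopic in $S^3$ to the given embedding of $\Sigma'$, for some $f\in\Mod(\Sigma)$.

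Take a product neighbourhood $\Sigma\times[-1,1]$. Let $P$ be the exterior of $e(\Sigma')\times[-\frac12,\frac12]$, with $\partial P$ identified with $\partial X$ by means of $e$. Let $Y_1$ and $Y_2$ be the surfaces $\Sigma\times\{\pm1\}$. The map which is $f\times\mathrm{id}$ on $\Sigma\times[-1,1]$ and the identity elsewhere becomes a homeomorphism after regluing one of these surfaces by $f$ and the other by $f^{-1}$. With suitable numbering, $P(f,f^{-1})$ is thus the exterior of $fe(\Sigma')$, with its boundary identified with $\partial X$ by means of $f\circ e$.

If $f\circ e$ is isotopic to the given embedding, then $(f,f^{-1})$ is a tame solution, since $Y_1$ and $Y_2$ become copies of the tame surface $\Sigma$. Conversely, suppose that $(f,f^{-1})$ is a weak solution. As $P(f,f^{-1})$ is irreducible, it is homeomorphic to $X$ relative to the boundary. This homeomorphism extends to an orientation preserving homeomorphism of $S^3$ that carries $f\circ e$ to the given embedding, so the two embeddings are isotopic.

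Apply Proposition~\ref{reduce}, and add the equation $f_1f_2=1$ to each of the resulting systems. They remain quadratic. The required $f$ exists if and only if one of them has a solution, and Proposition~\ref{solve} decides this.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{closed}]
There are finitely many surfaces such that a member of the class fails to have the property exactly when it contains one of them as a minor. Test each of them by Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{knots}]
The unknot lies on every surface. For a non-trivial knot, let $\Sigma'$ be any annulus with this knot as its core. In the proof of Theorem~\ref{main}, add a third surface $Y_3\subset P$, parallel to a meridional annulus of $\partial P$, and impose no equation on $f_3$. Regluing along $Y_3$ changes the identification of $\partial P$ with $\partial X$ by an arbitrary number of meridional twists, that is, it changes the framing. The annulus $Y_3$ is tame in $X$, because a meridian bounds no disc in a knot exterior. The same algorithm therefore decides whether the knot lies on $\Sigma$ with some framing.
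\end{proof}

\end{document}
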